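\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QT}{\mathbb T_\theta^d}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Cwikel estimates and entropy]{Sharp Cwikel estimates and entropy on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp form of the $L\log L$ Cwikel estimate of Liu and Zhang on quantum tori. Let $d\geq2$, let $\kappa_d$ be the volume of the unit ball of $\RR^d$, and put $K(x)=(1-\Delta)^{-d/4}\lambda(x)(1-\Delta)^{-d/4}$. For $x\in L\log L(\QT)$ with $\|x\|_1=1$ and all integers $0\leq r<N$,
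\[
 \sum_{j=r}^{N-1}\mu(j,K(x))\leq\kappa_d\log\frac{N}{r+1}+\kappa_d\,\tau(|x|\log|x|)+C_d .
\]
For every positive $x$ and every $\theta$, the case $r=0$ becomes an equality as $N\to\infty$, with another dimensional constant. This gives a second term in Connes' integration formula and a spectral characterization of the positive elements of $L\log L$.

As applications, we find the optimal leading coefficient in the weak trace class estimate and prove Moser--Trudinger inequalities for orthonormal families at the critical exponent. In particular, the density $\rho$ of $N$ orthonormal functions in $H^1(\RR^2)$ satisfies $\int(e^{4\pi\rho}-1)\leq CN$. This bound and its analogue on domains remove the losses in inequalities of Nguyen--Tran and Arora--Nam--Nguyen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cwikel estimates at the endpoint}

Cwikel's theorem \cite{Cwikel77} places products $M_fg(-\mathrm i\nabla)$ in the weak Schatten class $\mathcal L_{p,\infty}$ when $p>2$. The limiting case $p=2$ leads to the operator
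\[
 K(x)=(1-\Delta)^{-\frac d4}\lambda(x)(1-\Delta)^{-\frac d4},
\]
where $\lambda(x)$ is multiplication by $x$. Solomyak \cite{Sol94} discovered that the $L\log L$ norm of $x$ controls the singular values of such operators in even dimensions. Sukochev and Zanin treated classical tori of all dimensions \cite{SZ22} and showed that no larger Orlicz space will do \cite{SZopt}.

On the quantum torus $\QT$, McDonald and Ponge \cite{MP22} obtained an estimate for $x\in L_p$, $p>1$. Liu and Zhang \cite[Theorem~1.2]{LZ} recently reached the endpoint:
\begin{equation}\label{eq:LZ}
 \|K(x)\|_{1,\infty}=\sup_{j\geq0}\,(j+1)\mu(j,K(x))\leq C_d\|x\|_{L\log L(\QT)} .
\end{equation}
They deduced the embedding $W_2^{d/2}\hookrightarrow\exp(L_2)$ and the Weyl law
\begin{equation}\label{eq:LZweyl}
 \lim_{j\to\infty}(j+1)\mu(j,K(x))=\kappa_d\|x\|_1,\qquad \kappa_d=\frac{|\mathbb S^{d-1}|}{d};
\end{equation}
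see \cite[Corollaries~1.3 and~5.8]{LZ}. Further applications of \eqref{eq:LZ} appear in \cite{Ponge26}, and Sobolev embeddings into symmetric spaces on $\QT$ are studied in \cite{STTZ}.

There is a gap between \eqref{eq:LZ} and \eqref{eq:LZweyl}. The former bounds the sum of the first $N$ singular values by an unspecified multiple of $\|x\|_{L\log L}\log(eN)$. The latter says that this sum behaves like $\kappa_d\|x\|_1\log N$, with no control of the error. We shall see that the error is governed by the entropy
\[
 \Ent(x)=\tau\Bigl(|x|\log\frac{|x|}{\|x\|_1}\Bigr)\in[0,\infty],\qquad \Ent(0)=0 .
\]

\subsection{Orthonormal families and the critical exponent}

Bounds for sums of eigenvalues of $K(x)$ are dual to bounds for the density $\rho=\sum_{j=1}^N|u_j|^2$ of a family that is orthonormal in the critical Sobolev space. For one function in the plane, the best exponent is $4\pi$, and the inequality holds at this exponent. This is due to Moser \cite{Moser} on domains and to Ruf \cite{Ruf} on $\RR^2$; see Adams \cite{Adams} for higher order derivatives.

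For $N$ functions the known results have a loss at $4\pi$. Following work of Frank and Laptev \cite{FL}, Arora, Nam and Nguyen \cite[Theorem~1.1]{ANN} proved that
\begin{equation}\label{eq:ANN}
 \frac1{|\Omega|}\int_\Omega e^{4\pi(1-\eps)\rho}\leq\frac{e^8}{\eps^4}N,\qquad 0<\eps\leq\frac14,
\end{equation}
if $\Omega\subset\RR^2$ is bounded and the $u_j\in H^1_0(\Omega)$ have orthonormal gradients. For orthonormal families in $H^1(\RR^2)$, Nguyen and Tran \cite[Theorem~1.1]{NT} recently obtained
\begin{equation}\label{eq:NT}
 \int_{\RR^2}\frac{e^{4\pi\rho}-1-4\pi\rho}{\rho}\leq C\Bigl(N-1+\int_{\RR^2}\rho\Bigr)\leq 2CN .
\end{equation}
Both proofs rest on Rumin's method \cite{Rumin}. On the spectral side, the $\eps$ in \eqref{eq:ANN} and the denominator in \eqref{eq:NT} produce errors that grow with the entropy. A sharp form of \eqref{eq:LZ} has to avoid these errors, and so requires a new argument even when $\theta=0$.

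\subsection{Main results}

In all statements $d\geq2$, the real antisymmetric matrix $\theta$ is arbitrary, and $C_d$ depends on $d$ alone. Our main theorem is the following.

\begin{theorem}[cf.\ Section~\ref{subsec:main}]\label{thm:main}
For every $x\in L\log L(\QT)$ and all integers $0\leq r<N$,
\begin{equation}\label{eq:main}
 \sum_{j=r}^{N-1}\mu(j,K(x))\leq\kappa_d\|x\|_1\log\frac N{r+1}+\kappa_d\Ent(x)+C_d\|x\|_1 .
\end{equation}
\end{theorem}

Since $\Ent(x)+\|x\|_1\leq3\|x\|_{L\log L}$, the choice $r=\lfloor N/2\rfloor$ gives \eqref{eq:LZ}. In \eqref{eq:main} the logarithm carries exactly the Weyl coefficient. The Orlicz condition enters only once, through a term independent of $r$ and $N$.

The next theorem shows that every positive potential saturates \eqref{eq:main}, up to the value of $C_d$. For $0\leq x\in L_1(\QT)$ put
\begin{equation}\label{eq:Sigma}
 \Sigma_N(x)=\sup\sum_{j=1}^N\tau(u_j^*xu_j)\in[0,\infty],
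\end{equation}
the supremum being over Fourier polynomials $u_1,\dots,u_N$ that are orthonormal in $W_2^{d/2}(\QT)$. If $K(x)$ is compact, then $\Sigma_N(x)=\sum_{j<N}\mu(j,K(x))$ by Ky Fan's principle and density.

\begin{theorem}[cf.\ Section~\ref{sec:second}]\label{thm:second}
There is $\gamma_d\in\RR$, depending only on $d$, such that for every $0\leq x\in L_1(\QT)$,
\begin{equation}\label{eq:second}
 \lim_{N\to\infty}\bigl(\Sigma_N(x)-\kappa_d\tau(x)\log N\bigr)=\kappa_d\Ent(x)+\gamma_d\tau(x)
\end{equation}
in $(-\infty,\infty]$. Thus $x\in L\log L(\QT)$ if and only if the sequence on the left is bounded, and in that case
\begin{equation}\label{eq:twosided}
 \Bigl|\sup_{N\geq1}\bigl(\Sigma_N(x)-\kappa_d\tau(x)\log N\bigr)-\kappa_d\Ent(x)\Bigr|\leq C_d\tau(x).
\end{equation}
\end{theorem}

In particular, neither coefficient $\kappa_d$ in \eqref{eq:main} can be lowered, for any $\theta$. For $0\leq x\in L\log L$, division by $\log N$ gives Connes' integration formula. For smooth positive weights on closed manifolds, the appearance of entropy in a regularized trace is known from the work of Morpurgo \cite{Morpurgo} and Okikiolu \cite{Okikiolu}. Theorem~\ref{thm:second} is a counterpart of their formulas that needs no regularity, invertibility or commutativity.

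We next determine how the weak trace class quasi-norm grows with the entropy.

\begin{theorem}[cf.\ Section~\ref{subsec:weak}]\label{thm:weak}
For $h\geq0$ let
\[
 \mathcal C_\theta(h)=\sup\bigl\{\|K(x)\|_{1,\infty}:\ x\in L_1(\QT),\ \|x\|_1=1,\ \Ent(x)\leq h\bigr\}.
\]
Then
\[
 \kappa_dh-C_d\leq\mathcal C_\theta(h)\leq\kappa_dh+\kappa_d\log(1+h)+C_d .
\]
\end{theorem}

Hence $\mathcal C_\theta(h)/h\to\kappa_d$ as $h\to\infty$, uniformly in $\theta$. We do not know whether the term $\log(1+h)$ can be removed here. No such term occurs in \eqref{eq:main}, and for this reason we reach the critical exponent in the dual inequalities.

\begin{theorem}[cf.\ Section~\ref{subsec:MT}]\label{thm:MT}
Let $N\geq1$.
\begin{enumerate}
\item[(i)] If $u_1,\dots,u_N$ are orthonormal in $W_2^{d/2}(\QT)$ and $\rho=\sum_ju_ju_j^*$, then
\[
 \tau\bigl(e^{\rho/\kappa_d}\bigr)\leq C_dN .
\]
\item[(ii)] If $(1-\Delta)^{d/4}u_1,\dots,(1-\Delta)^{d/4}u_N$ are orthonormal in $L_2(\RR^d)$ and $\rho=\sum_j|u_j|^2$, then
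\[
 \int_{\RR^d}\bigl(e^{(2\pi)^d\rho/\kappa_d}-1\bigr)\leq C_dN .
\]
\item[(iii)] If $\Omega\subset\RR^2$ is open with finite measure, $u_1,\dots,u_N\in H_0^1(\Omega)$ have orthonormal gradients, and $\rho=\sum_j|u_j|^2$, then, with an absolute constant $C$,
\[
 \frac1{|\Omega|}\int_\Omega e^{4\pi\rho}\leq CN .
\]
\end{enumerate}
\end{theorem}

For $N=1$, part (i) implies the Sobolev embedding of \cite{LZ}. For $d=2$ the exponent in (ii) is $4\pi$, so (ii) removes the denominator from the bound of order $N$ in \eqref{eq:NT}. Part (iii) is the case $\eps=0$ missing from \eqref{eq:ANN}. The $N$ lowest normalized Fourier modes have $\rho=\kappa_d\log N+O(1)$. Therefore the linear growth in (i) is optimal, and (i) fails for any larger exponent.

\medskip

We describe the proof of Theorem~\ref{thm:main}. Following \cite{Cwikel77,LZ}, we truncate the potential at a height that depends on the frequency. As in \cite{LZ}, we compute Hilbert--Schmidt norms in the unitary Fourier basis and discard low modes by a rank argument. The new step is the treatment of the cross term created by the truncation. We let a mass parameter $t$ run from $1$ to $\infty$ and follow an effective potential $W_t$. It solves a Riccati equation, which is the quadratic case of Polchinski's renormalization group equation \cite{Polchinski}. Testing this equation on the vector $1$ gives a square function bound by $\|x\|_1$. Right multiplications by the Fourier unitaries commute with the potential, and they transport this bound to all frequencies below $t^{1/d}$. As a result the cross term is $O(\|x\|_1)$.

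This argument uses the group structure of $\ZZ^d$. We make no claim for the general unitary bases of \cite[Theorem~1.1]{LZ}. Our proofs do not use \eqref{eq:LZ} or \eqref{eq:LZweyl}.

\subsection*{Organization of the paper}
Notation and standard facts are collected in Section~\ref{sec:prelim}. Section~\ref{sec:trace} contains the square function estimate and the resulting trace bound. Theorems~\ref{thm:main}, \ref{thm:weak} and~\ref{thm:MT} are derived in Section~\ref{sec:conseq}, and Theorem~\ref{thm:second} in Section~\ref{sec:second}.

\section{Preliminaries}\label{sec:prelim}

From now on $\kappa=\kappa_d$, and $a\lesssim b$ means $a\leq C_db$. The value of $C_d$ may change from line to line.

\subsection{Quantum tori}

We refer to \cite{CXY13} for the following facts. The von Neumann algebra $L_\infty(\QT)$ is generated by unitaries $U_1,\dots,U_d$ with $U_jU_k=e^{\mathrm i\theta_{jk}}U_kU_j$. It has a normal faithful tracial state $\tau$ for which the monomials $U^n=U_1^{n_1}\cdots U_d^{n_d}$, $n\in\ZZ^d$, are an orthonormal basis of $H=L_2(\QT)$. Here $\langle\xi,\eta\rangle=\tau(\eta^*\xi)$. We put $\lambda(x)\xi=x\xi$ and $\Delta U^n=-|n|^2U^n$, and $W_2^{d/2}(\QT)$ carries the norm $\|(1-\Delta)^{d/4}u\|_H$.

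For $x\in L_1(\QT)$, the sandwich $K(x)$ is understood as the form
\[
 (\xi,\eta)\longmapsto\tau\bigl(((1-\Delta)^{-\frac d4}\eta)^*\,x\,(1-\Delta)^{-\frac d4}\xi\bigr)
\]
on Fourier polynomials, and as the associated operator when this form is bounded.

A Fourier multiplier is an operator that is diagonal in the basis $\{U^n\}$. If $B\geq0$ is a trace class Fourier multiplier and $a\in L_\infty(\QT)$, then $\|aU^n\|_H=\|a\|_2$ gives
\begin{equation}\label{eq:HS}
 \|\lambda(a)B^{1/2}\|_{\HS}^2=\|a\|_2^2\,\Tr B,
\end{equation}
where $\HS$ is the Hilbert--Schmidt class.

For $k\in\ZZ^d$, the unitary $R_k\xi=\xi U^k$ commutes with every $\lambda(a)$. It maps $U^n$ to a unimodular multiple of $U^{n+k}$. Hence, if a Fourier multiplier $B$ has symbol $b$, then $R_k^*BR_k$ is the Fourier multiplier with symbol $b(\cdot+k)$.

The formula $\alpha_s(U^n)=e^{\mathrm is\cdot n}U^n$, $s\in\RR^d$, defines trace-preserving automorphisms that commute with $\Delta$. The Fej\'er means $F_nx$ of $x\in L_1(\QT)$ are averages of $\alpha_s(x)$ against probability measures. They are Fourier polynomials and converge to $x$ in $L_1$.

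\subsection{Entropy and singular values}

We give $L\log L$ the Luxemburg norm of the function $u\log(e+u)$. An element $x\in L_1$ lies in $L\log L$ exactly when $\Ent(x)<\infty$. From $-u\log u\leq1$ we get
\begin{equation}\label{eq:entnorm}
 \|x\|_1\leq\|x\|_{L\log L},\qquad \Ent(x)\leq2\|x\|_{L\log L},
\end{equation}
and, for $x\geq0$ with $\tau(x)=1$ and $a\geq1$,
\begin{equation}\label{eq:logplus}
 \tau\bigl(x\log_+(ax)\bigr)\leq\Ent(x)+\log a+1 .
\end{equation}
If $x\in L\log L$, the truncations $x_n=x\one_{[0,n]}(|x|)$ satisfy
\begin{equation}\label{eq:trunc}
 \|x-x_n\|_{L\log L}\to0,\qquad \Ent(x_n)\to\Ent(x),
\end{equation}
by dominated convergence. For $0\leq x\in L_1$, the Gibbs variational principle \cite{Petz} states that
\[
 \Ent(x)=\sup\{\tau(xh)-\tau(x)\log\tau(e^h):h=h^*\in L_\infty\}.
\]
In particular, $\Ent$ is lower semicontinuous on the positive cone of $L_1$.

The singular values of a compact operator $T$ are $\mu(0,T)\geq\mu(1,T)\geq\cdots$. We use three standard facts \cite{Simon}. The sums $\sum_{j<N}\mu(j,\cdot)$ are norms. If $\operatorname{rank}S\leq r$, then $\mu(j+r,T+S)\leq\mu(j,T)$. Finally, Horn's inequality says that $\sum_{j<N}\mu(j,ST)\leq\sum_{j<N}\mu(j,S)\mu(j,T)$. For compact $T\geq0$ we also have
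\begin{equation}\label{eq:legendre}
 \sum_{j<N}\mu(j,T)\leq N\eps+\Tr(T-\eps)_+\qquad(\eps\geq0),
\end{equation}
with equality at $\eps=\mu(N-1,T)$.

\subsection{Bessel potentials with a mass parameter}

For $\xi\in\RR^d$ let
\[
 g(\xi)=(1+|\xi|^2)^{-\frac d2},\qquad b(\xi)=(1+|\xi|^2)^{-\frac d2-1}.
\]
For $t\geq1$ we always write $m=t^{1/d}$. Let $G_t$ and $B_t$ be the Fourier multipliers with symbols
\[
 g_t(n)=\frac{g(n/m)}t=(m^2+|n|^2)^{-\frac d2},\qquad
 b_t(n)=\frac{b(n/m)}t=m^2(m^2+|n|^2)^{-\frac d2-1}.
\]
Thus $G_1=(1-\Delta)^{-d/2}$. The map $t\mapsto G_t-G_1$ is continuously differentiable in trace norm, and
\begin{equation}\label{eq:dG}
 -t\,\partial_tG_t=B_t .
\end{equation}
The function $r^d(1+r^2)^{-d/2}/d$ is a primitive of $r^{d-1}(1+r^2)^{-d/2-1}$, so $\int_{\RR^d}b=\kappa$. The number $\Tr B_t$ is a Riemann sum for this integral with mesh $1/m$. Since $|\nabla b|\lesssim b$, it follows that
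\begin{equation}\label{eq:TrB}
 |\Tr B_t-\kappa|\lesssim t^{-1/d}.
\end{equation}

Let $P_t$ be the projection onto the span of $\{U^n:|n|\leq m\}$. Its rank is at most $3^dt$. Comparing symbols, and using $d\geq2$ for the second inequality, we find
\begin{equation}\label{eq:symbols}
 B_t\leq G_t\leq t^{-1},\qquad G_t^2\leq t^{-1}B_t,\qquad P_t\leq2^{\frac d2+1}tB_t .
\end{equation}
Moreover,
\begin{equation}\label{eq:layer}
 B_t\leq2\int_t^\infty\Bigl(\frac ts\Bigr)^{\frac2d}\frac{P_s}{s}\,\frac{ds}s .
\end{equation}
Indeed, the integral has symbol $(1+\frac2d)^{-1}m^2\max\{m,|n|\}^{-d-2}$, which is at least $b_t(n)/2$.

\section{A trace estimate at the \texorpdfstring{$L\log L$}{L log L} endpoint}\label{sec:trace}

In this section $0\leq x\in L_\infty(\QT)$ is fixed. For $t\geq1$ put
\begin{equation}\label{eq:defs}
 f=\lambda(x^{1/2}),\qquad A_t=A_t(x)=fG_tf,\qquad W_t=f(1+A_t)^{-1}f .
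\end{equation}
The operator $A_t$ is positive and Hilbert--Schmidt. Its nonzero eigenvalues are those of $G_t^{1/2}\lambda(x)G_t^{1/2}$. In particular, $\mu(j,A_1)=\mu(j,K(x))$ for all $j$.

\begin{theorem}\label{thm:trace}
For every $t\geq1$ and $\eps>0$,
\begin{equation}\label{eq:trace}
 \Tr(A_t-\eps)_+\leq\kappa\,\tau\Bigl(x\log_+\frac{x}{\eps t}\Bigr)+C_d\tau(x).
\end{equation}
\end{theorem}

The proof depends on the following square function estimate. Its right-hand side contains no logarithm.

\begin{lemma}\label{lem:square}
We have
\[
 \int_1^\infty\bigl\|B_t^{1/2}W_tB_t^{1/2}\bigr\|_{\HS}^2\,\frac{dt}t\lesssim\tau(x).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the zero mode.} Differentiating \eqref{eq:defs} with the help of \eqref{eq:dG} gives the Riccati equation
\begin{equation}\label{eq:riccati}
 t\,\partial_tW_t=W_tB_tW_t .
\end{equation}
Hence $W_t$ increases with $t$. Also $0\leq W_t\leq\lambda(x)$. Let $\beta(t)=\|B_t^{1/2}W_t1\|_H$, where $1=U^0\in H$. By \eqref{eq:riccati} we have $\beta(t)^2=t\,\partial_t\langle W_t1,1\rangle$. Therefore
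\begin{equation}\label{eq:beta}
 \int_1^\infty\beta(t)^2\,\frac{dt}t\leq\langle\lambda(x)1,1\rangle=\tau(x).
\end{equation}

\emph{Step 2: the low modes.} We claim that
\begin{equation}\label{eq:modes}
 \|B_t^{1/2}W_tU^k\|_H\lesssim\beta(t),\qquad |k|\leq m .
\end{equation}
Fix $t$ and $k$, drop the index $t$ from the operators, and write $T'=R_k^*TR_k$. Since $f'=f$, we have $W'=f(1+fG'f)^{-1}f$. The resolvent identity gives
\[
 W'=W+W'(G-G')W .
\]
With $T=fG'^{1/2}$, the operator $G'^{1/2}W'G'^{1/2}=T^*(1+TT^*)^{-1}T$ is a contraction. As $B'\leq G'$, so is $B'^{1/2}W'G'^{1/2}$. Since $U^k=R_k1$, we obtain
\begin{equation}\label{eq:modes2}
 \|B^{1/2}WU^k\|_H=\|B'^{1/2}W'1\|_H\leq\|B'^{1/2}W1\|_H+\|DW1\|_H,
\end{equation}
where $D=G'^{-1/2}(G-G')$ is a Fourier multiplier.

For $0\leq s\leq1$, the ratio of $m^2+|n+sk|^2$ to $m^2+|n|^2$ lies in $[\frac13,3]$. Hence $b_t(n+k)\lesssim b_t(n)$. The mean value theorem gives, in addition,
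\[
 \frac{|g_t(n)-g_t(n+k)|^2}{g_t(n+k)}\lesssim\frac{m^2(m^2+|n|^2)^{-d-1}}{(m^2+|n|^2)^{-d/2}}=b_t(n).
\]
Thus $B'\lesssim B$ and $D^2\lesssim B$, and \eqref{eq:modes} follows from \eqref{eq:modes2}.

We now sum over the at most $3^dt$ modes with $|k|\leq m$ and use $P_t\lesssim tB_t$:
\begin{equation}\label{eq:PWP}
 \|P_tW_tP_t\|_{\HS}^2=\sum_{|k|\leq m}\|P_tW_tU^k\|_H^2\lesssim t^2\beta(t)^2 .
\end{equation}

\emph{Step 3: all modes.} The Hilbert--Schmidt norm is monotone on positive operators, and $\|T^*T\|_{\HS}=\|TT^*\|_{\HS}$. For $s\geq t$, the inequality $W_t\leq W_s$ and \eqref{eq:PWP} therefore yield
\[
 \|W_t^{1/2}P_sW_t^{1/2}\|_{\HS}=\|P_sW_tP_s\|_{\HS}\leq\|P_sW_sP_s\|_{\HS}\lesssim s\beta(s).
\]
Combining this with \eqref{eq:layer}, we get
\[
 \|B_t^{1/2}W_tB_t^{1/2}\|_{\HS}=\|W_t^{1/2}B_tW_t^{1/2}\|_{\HS}
 \lesssim\int_1^\infty u^{-\frac2d}\beta(tu)\,\frac{du}u .
\]
Minkowski's inequality in $L_2((1,\infty),dt/t)$ and \eqref{eq:beta} complete the proof.
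\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Replacing $x$ by $x/\eps$, we may take $\eps=1$. For $u\geq0$ let
\[
 F(u)=\frac{u^2}{1+u}=u-1+\frac1{1+u}\geq(u-1)_+ .
\]
By \eqref{eq:dG}, the map $s\mapsto F(A_s)$ is continuously differentiable in trace norm, with
\[
 -s\,\partial_sF(A_s)=fB_sf-(1+A_s)^{-1}fB_sf(1+A_s)^{-1}.
\]
Furthermore, $\Tr F(A_s)\leq\|x\|_\infty^2\Tr G_s^2\to0$ as $s\to\infty$. Using \eqref{eq:HS} and the identity $(1+A_s)^{-1}f=f(1-G_sW_s)$, we obtain
\begin{equation}\label{eq:flow}
 \Tr F(A_t)=\int_t^\infty\Bigl(\tau(x)\Tr B_s-\bigl\|f(1-G_sW_s)B_s^{1/2}\bigr\|_{\HS}^2\Bigr)\frac{ds}s .
\end{equation}

Let $x_s=x\one_{[0,s]}(x)$. Since $x_s\leq x$, replacing the first factor $f$ by $\lambda(x_s^{1/2})$ does not increase the Hilbert--Schmidt norm in \eqref{eq:flow}. We make this replacement, expand the square and drop the last, nonnegative term. This gives
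\[
 \bigl\|f(1-G_sW_s)B_s^{1/2}\bigr\|_{\HS}^2\geq\tau(x_s)\Tr B_s-2E(s),
\]
where
\[
 E(s)=\bigl|\Tr\bigl(B_s^{1/2}\lambda(x_s)G_sW_sB_s^{1/2}\bigr)\bigr| .
\]
Consequently,
\begin{equation}\label{eq:split}
 \Tr F(A_t)\leq\int_t^\infty\tau\bigl(x\one_{(s,\infty)}(x)\bigr)\Tr B_s\,\frac{ds}s+2\int_1^\infty E(s)\,\frac{ds}s .
\end{equation}
By \eqref{eq:TrB}, the first integral is at most $\kappa\,\tau(x\log_+(x/t))+C_d\tau(x)$.

For the second integral, \eqref{eq:HS}, \eqref{eq:TrB} and the bound $G_s^2\leq s^{-1}B_s$ give
\[
 E(s)\leq\|\lambda(x_s)B_s^{1/2}\|_{\HS}\|G_sW_sB_s^{1/2}\|_{\HS}
 \lesssim s^{-\frac12}\|x_s\|_2\,\|B_s^{1/2}W_sB_s^{1/2}\|_{\HS}.
\]
Since $u^2\int_u^\infty s^{-2}\,ds=u$ for $u>0$, spectral calculus shows that
\[
 \int_0^\infty s^{-1}\|x_s\|_2^2\,\frac{ds}s=\tau(x).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:square} now give $\int_1^\infty E(s)\,ds/s\lesssim\tau(x)$. Inserting this in \eqref{eq:split} proves \eqref{eq:trace}.
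\end{proof}

\section{Consequences of the trace estimate}\label{sec:conseq}

\subsection{The sharp Cwikel estimate}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By homogeneity we may assume $\|x\|_1=1$.

Suppose first that $x$ is bounded and positive. For $1\leq t\leq N$, we apply \eqref{eq:legendre} and \eqref{eq:trace} with $\eps=1/N$, and then \eqref{eq:logplus}. This gives
\begin{equation}\label{eq:kyfan}
 \sum_{j<N}\mu(j,A_t)\leq\kappa\log\frac Nt+\kappa\Ent(x)+C_d .
\end{equation}
If $r\leq3^d$, then \eqref{eq:main} follows from the case $t=1$. If $r>3^d$, take $t=3^{-d}r$ and write
\[
 A_1=A_t+f(G_1-G_t)(1-P_t)f+f(G_1-G_t)P_tf .
\]
The last term has rank at most $r$. The middle term is positive, and by \eqref{eq:HS} its trace equals
\[
 \sum_{|n|>m}\bigl(g_1(n)-g_t(n)\bigr)\leq\frac d2\,m^2\sum_{|n|>m}|n|^{-d-2}\lesssim1 .
\]
Hence $\sum_{j=r}^{N-1}\mu(j,A_1)\leq\sum_{j<N}\mu(j,A_t)+C_d$. Since $r+1\lesssim t$, \eqref{eq:kyfan} implies \eqref{eq:main}.

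Next let $x$ be bounded, with polar decomposition $x=v|x|$. As in \cite{LZ}, we factor
\[
 K(x)=T_2^*\lambda(v)T_1,\qquad T_1=\lambda(|x|^{1/2})G_1^{1/2},\quad T_2=\lambda(|x^*|^{1/2})G_1^{1/2}.
\]
Put $p=\lfloor r/2\rfloor$, and let $S_i$ be $T_i$ with the first $p$ terms of its Schmidt expansion deleted. Then $\mu(j,S_i)=\mu(j+p,T_i)$, and $K(x)-S_2^*\lambda(v)S_1$ has rank at most $2p\leq r$. By Horn's inequality,
\[
 \sum_{j=r}^{N-1}\mu(j,K(x))\leq\sum_{j<N-r}\mu(j,S_1)\mu(j,S_2)
 \leq\frac12\sum_{j=p}^{N-1}\bigl(\mu(j,K(|x|))+\mu(j,K(|x^*|))\bigr).
\]
The elements $|x|$ and $|x^*|$ have the same distribution, and $r+1\leq2(p+1)$. So the positive case gives \eqref{eq:main}.

Finally, let $x\in L\log L$ and let $x_n$ be as in \eqref{eq:trunc}. For bounded $y$, the case $r=0$, $N=1$ and \eqref{eq:entnorm} give $\|K(y)\|\lesssim\|y\|_{L\log L}$. Thus $K(x_n)$ converges in operator norm to a compact operator. This operator is $K(x)$, because $x_n\to x$ in $L_1$. By \eqref{eq:trunc}, both sides of \eqref{eq:main} pass to the limit.
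\end{proof}

\subsection{The weak trace class quasi-norm}\label{subsec:weak}

For the lower bound in Theorem~\ref{thm:weak} we copy classical test functions into almost commutative subalgebras of $L_\infty(\QT)$. We use the simultaneous recurrence of squares \cite[Chapter~1]{Furstenberg}: given finitely many real numbers $\vartheta_i$ and $\delta>0$, there is an integer $q\geq1$ such that $|e^{\mathrm iq^2\vartheta_i}-1|<\delta$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\|x\|_1=1$ and $\Ent(x)\leq h$. Given $N\geq1$, put $r=\lfloor N/(2+h)\rfloor$. Then $N/(r+1)\leq2+h$ and $N/(N-r)\leq1+\frac1{1+h}$. Theorem~\ref{thm:main} gives
\begin{align*}
 N\mu(N-1,K(x))&\leq\Bigl(1+\frac1{1+h}\Bigr)\bigl(\kappa h+\kappa\log(2+h)+C_d\bigr)\\
 &\leq\kappa h+\kappa\log(1+h)+C_d' .
\end{align*}
This proves the upper bound.

For the lower bound, let $R=\lfloor e^{h/d}\rfloor$. On the classical torus with normalized measure, define
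\[
 y(s)=R^{-\frac d2}\sum_{n\in\{0,\dots,R-1\}^d}e^{\mathrm in\cdot s},\qquad
 \varphi(s)=\sum_{|n|\leq R}(|n|+d)^{-d}e^{\mathrm in\cdot s}.
\]
Comparison with an integral shows that $S:=\varphi(0)$ satisfies $S\geq\kappa d\log R-C_d$. Hence $S\geq\kappa h-C_d$. The probability density $|y|^2$ has Fourier coefficients $\prod_i(1-|n_i|/R)_+\geq1-\sqrt d\,|n|/R$. Therefore
\[
 J:=\int|y|^2\varphi\geq S-\frac{\sqrt d}R\sum_{|n|\leq R}(|n|+d)^{1-d}\geq S-C_d .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:classical}
 \frac1S\int|y\varphi|^2\geq\frac{J^2}S\geq2J-S\geq\kappa h-C_d .
\end{equation}

Let $q$ run through a sequence of positive integers along which $e^{\mathrm iq^2\theta_{jk}}\to1$ for all $j,k$. For a trigonometric polynomial $\psi$, set $\psi_q=\sum_n\widehat\psi(n)U^{qn}$. For fixed $n,n'$, the scalar $\omega_q$ defined by $U^{qn}U^{qn'}=\omega_qU^{q(n+n')}$ tends to $1$. It follows that
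\begin{equation}\label{eq:almost}
 \|y_q\varphi_q\|_2^2\longrightarrow\int|y\varphi|^2 .
\end{equation}
The potential $z_q=y_q^*y_q$ satisfies $\tau(z_q)=1$ and $\|z_q\|_\infty\leq R^d$. Thus $\Ent(z_q)\leq d\log R\leq h$.

For $l\in\{0,\dots,q-1\}^d$ let $u_l=\varphi_qU^l$. Both $u_l$ and $z_qu_l$ have Fourier support in $l+q\ZZ^d$. So the $q^d$ vectors $u_l$ are pairwise orthogonal in $W_2^{d/2}$, and also for the form $\tau(u^*z_qu)$. Since $(1+|qn+l|^2)^{1/2}\leq q(|n|+d)$, we have
\[
 \|u_l\|_{W_2^{d/2}}^2\leq q^dS,\qquad \tau(u_l^*z_qu_l)=\|y_q\varphi_q\|_2^2 .
\]
The min--max principle now gives
\[
 \mathcal C_\theta(h)\geq q^d\mu(q^d-1,K(z_q))\geq\frac{\|y_q\varphi_q\|_2^2}S .
\]
Together with \eqref{eq:almost} and \eqref{eq:classical}, this proves the lower bound.
\end{proof}

\subsection{Critical Moser--Trudinger inequalities}\label{subsec:MT}

We keep the mass parameter in the next statement, since letting it tend to infinity produces the Euclidean inequality.

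\begin{proposition}\label{prop:MT}
Let $t\geq1$ and $u_j=G_t^{1/2}\xi_j$, $1\leq j\leq N$, where the Gram matrix of $\xi_1,\dots,\xi_N\in H$ is at most the identity. Then $\rho=\sum_ju_ju_j^*$ satisfies
\[
 \tau\bigl(e^{\rho/\kappa}-1\bigr)\lesssim\frac Nt .
\]
\end{proposition}

\begin{proof}
The operator $Q=\sum_j\langle\cdot,\xi_j\rangle\xi_j$ satisfies $0\leq Q\leq1$ and $\Tr Q\leq N$. Let $C_0>0$ be the constant in \eqref{eq:trace}. For bounded $x\geq0$,
\begin{equation}\label{eq:dual}
 \begin{aligned}
 \tau(x\rho)=\Tr\bigl(QG_t^{1/2}\lambda(x)G_t^{1/2}\bigr)&\leq N+\Tr(A_t(x)-1)_+\\
 &\leq N+\kappa\,\tau\Bigl(x\log_+\frac xt\Bigr)+C_0\tau(x).
 \end{aligned}
\end{equation}
Put $a=C_0+1$. For $n\geq a$ take
\[
 x=t\exp\Bigl(\frac{\min\{\rho,n\}-a}{\kappa}\Bigr)\one_{[a,\infty)}(\rho).
\]
Then $\kappa\,\tau(x\log_+(x/t))\leq\tau(x\rho)-a\tau(x)$. Since $\tau(x\rho)<\infty$, \eqref{eq:dual} yields $\tau(x)\leq N$. Letting $n\to\infty$, we obtain
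\[
 \tau\bigl(e^{\rho/\kappa}\one_{[a,\infty)}(\rho)\bigr)\leq e^{a/\kappa}\frac Nt .
\]
On $[0,a]$ we have $e^{u/\kappa}-1\lesssim u$, and $\tau(\rho)=\Tr(QG_t)\leq N/t$. Adding the two contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MT}]
Part (i) is the case $t=1$ of Proposition~\ref{prop:MT}.

(ii) By density, the Gram--Schmidt process and Fatou's lemma, we may assume that the $u_j$ are Schwartz functions. Take $\theta=0$ and $t=m^d$, and set
\[
 v_j(s)=(2\pi)^{\frac d2}\sum_{l\in\ZZ^d}u_j\bigl(m(s+2\pi l)\bigr).
\]
The Fourier coefficients of $v_j$ are $m^{-d}\widehat u_j(n/m)$, where $\widehat u_j$ is the unitary Fourier transform. Hence
\[
 \langle G_t^{-1/2}v_i,G_t^{-1/2}v_j\rangle=m^{-d}\sum_{n\in\ZZ^d}\Bigl(1+\Bigl|\frac nm\Bigr|^2\Bigr)^{\frac d2}\widehat u_i\Bigl(\frac nm\Bigr)\overline{\widehat u_j\Bigl(\frac nm\Bigr)}\longrightarrow\delta_{ij}
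\]
as $m\to\infty$. So Proposition~\ref{prop:MT} applies to the functions $\eta_mv_j$, for suitable numbers $\eta_m\to1$. After the substitution $s=y/m$ it reads
\[
 \int_{[-\pi m,\pi m]^d}\Bigl(\exp\Bigl(\frac{\eta_m^2}{\kappa}\sum_j|v_j(y/m)|^2\Bigr)-1\Bigr)dy\lesssim N .
\]
Since $v_j(y/m)\to(2\pi)^{d/2}u_j(y)$ pointwise, Fatou's lemma gives (ii).

(iii) By scaling we may assume $|\Omega|=1$. Let $L$ be the positive Dirichlet Laplacian on $\Omega$, and let $V$ be a bounded probability density on $\Omega$. If $\sigma$ is the density of $N$ functions in $H_0^1(\Omega)$ that are orthonormal in $H^1(\RR^2)$, then Jensen's inequality and (ii) give
\[
 4\pi\int V\sigma\leq\int V\log V+\log\int_\Omega e^{4\pi\sigma}\leq\int V\log V+\log(CN).
\]
By Ky Fan's principle, the right-hand side bounds $4\pi\sum_{j<N}\mu(j,V^{1/2}(L+1)^{-1}V^{1/2})$.

We have $0\leq L^{-1}-(L+1)^{-1}\leq L^{-2}$. The Faber--Krahn inequality gives $L\geq1$, so $e^{-sL}\leq e^{-s/2}e^{-sL/2}$. The kernel of $e^{-sL/2}$ is at most $(2\pi s)^{-1}$. Therefore
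\[
 \Tr\bigl(V^{1/2}L^{-2}V^{1/2}\bigr)=\int_0^\infty s\Tr\bigl(V^{1/2}e^{-sL}V^{1/2}\bigr)ds\leq\int_0^\infty\frac{e^{-s/2}}{2\pi}\,ds=\frac1\pi .
\]
Using Ky Fan's principle again, we get
\[
 4\pi\int V\rho\leq4\pi\sum_{j<N}\mu\bigl(j,V^{1/2}L^{-1}V^{1/2}\bigr)\leq\int V\log V+\log(CN)+4 .
\]
Choose $V=Z_n^{-1}e^{4\pi\min\{\rho,n\}}$, where $Z_n$ is the normalizing constant. Then $\int V\log V\leq4\pi\int V\rho-\log Z_n$, and hence $Z_n\leq e^4CN$. Let $n\to\infty$.
\end{proof}

\section{The second term in Connes' integration formula}\label{sec:second}

We first show that, for a bounded potential and $t=1$, the bound \eqref{eq:trace} is asymptotically exact as $\eps\downarrow0$, apart from the value of the constant. Theorem~\ref{thm:main} then allows us to pass to unbounded potentials.

\subsection{Bounded potentials}

\begin{proposition}\label{prop:asymp}
There is $c_d\in\RR$, depending only on $d$, such that for every $0\leq x\in L_\infty(\QT)$,
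\[
 \Tr(K(x)-\eps)_+=\kappa\,\tau\Bigl(x\log\frac x\eps\Bigr)+c_d\tau(x)+o(1),\qquad\eps\downarrow0 .
\]
\end{proposition}

\begin{proof}
We use the notation \eqref{eq:defs} and let $0<\eps<1$. The function $\phi(t)=\Tr(A_t-\eps)_+$ is the maximum of $\Tr Q(A_t-\eps)$ over finite-rank projections $Q$. The maximum is attained at $Q_t=\one_{(\eps,\infty)}(A_t)$. By \eqref{eq:dG}, $\phi$ is locally Lipschitz, and it vanishes for $t\geq\|x\|_\infty/\eps$. The differentiable function $s\mapsto\Tr Q_t(A_s-\eps)$ touches $\phi$ from below at $s=t$. Hence, at each $t>1$ where $\phi$ is differentiable, $-t\phi'(t)$ equals
\[
 a_\eps(t):=\Tr(Q_tfB_tf)=\sum_{k\in\ZZ^d}b_t(k)\|Q_tfU^k\|_H^2 .
\]
Integrating and substituting $t=s/\eps$, we obtain
\begin{equation}\label{eq:renorm}
 \phi(1)-\tau(x)\int_1^{1/\eps}\Tr B_t\,\frac{dt}t
 =\int_\eps^\infty\Bigl(a_\eps(s/\eps)-\one_{(0,1)}(s)\,\tau(x)\Tr B_{s/\eps}\Bigr)\frac{ds}s .
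\end{equation}

We first bound the bracket on the right uniformly in $\eps$. For $s\geq1$ it is nonnegative, at most $C_d\tau(x)$, and zero when $s\geq\|x\|_\infty$. For $s<1$ it equals $-\sum_kb_t(k)\|(1-Q_t)fU^k\|_H^2$. We have $\|(1-Q_t)fG_t^{1/2}\|^2=\|(1-Q_t)A_t\|\leq\eps$. It follows that
\[
 \|(1-Q_t)fU^k\|_H^2\leq\min\Bigl\{\tau(x),\frac{\eps}{g_t(k)}\Bigr\}
 \leq\tau(x)^{1-\frac1d}s^{\frac1d}\Bigl(1+\Bigl|\frac km\Bigr|^2\Bigr)^{\frac12}.
\]
The Riemann sums of $b(\xi)(1+|\xi|^2)^{1/2}=(1+|\xi|^2)^{-(d+1)/2}$ are bounded for $m\geq1$. So for $s<1$ the bracket has absolute value at most $C_d\tau(x)^{1-1/d}s^{1/d}$. These bounds provide a majorant that is integrable against $ds/s$.

We next compute the limit for fixed $s>0$. Since $fU^k=R_kx^{1/2}$ and $\eps=s/t$,
\[
 \|Q_tfU^k\|_H^2=\bigl\langle\one_{(s,\infty)}\bigl(f\,(tR_k^*G_tR_k)\,f\bigr)x^{1/2},x^{1/2}\bigr\rangle .
\]
The contraction $tR_k^*G_tR_k$ has symbol $n\mapsto g((n+k)/m)$. Fix $\xi\in\RR^d$ and take $k=\lfloor m\xi\rfloor$, coordinatewise. As $\eps\downarrow0$ we have $m\to\infty$, and this contraction converges strongly to the scalar $g(\xi)$. Hence $f(tR_k^*G_tR_k)f\to g(\xi)\lambda(x)$ strongly, and the spectral measures at the vector $x^{1/2}$ converge weakly. Thus
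\[
 \|Q_tfU^k\|_H^2\longrightarrow\tau\bigl(x\one_{(s,\infty)}(g(\xi)x)\bigr)
\]
unless $s/g(\xi)$ is an atom of the distribution of $x$. This excludes at most countably many values of $|\xi|$. Write the sum defining $a_\eps$ as an integral over $\xi$. Since $b(\lfloor m\xi\rfloor/m)\lesssim b(\xi)$, dominated convergence gives
\[
 a_\eps(s/\eps)\longrightarrow\int_{\RR^d}b(\xi)\,\tau\bigl(x\one_{(s,\infty)}(g(\xi)x)\bigr)\,d\xi .
\]

Also $\Tr B_{s/\eps}\to\int b$, and $\int_0^\infty(\one_{(0,u)}(s)-\one_{(0,1)}(s))\,ds/s=\log u$ for $u>0$. By dominated convergence and Fubini's theorem, the right-hand side of \eqref{eq:renorm} tends to
\[
 \int_{\RR^d}b(\xi)\,\tau\bigl(x\log(g(\xi)x)\bigr)\,d\xi=\kappa\,\tau(x\log x)+\tau(x)\int_{\RR^d}b\log g .
\]
Since $\phi(1)=\Tr(K(x)-\eps)_+$, the proposition follows with
\[
 c_d=\int_{\RR^d}b\log g+\int_1^\infty(\Tr B_t-\kappa)\,\frac{dt}t .
\]
The last integral converges by \eqref{eq:TrB}.
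\end{proof}

\subsection{Integrable potentials}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The case $x=0$ is trivial, so let $M=\tau(x)>0$.

Suppose first that $x$ is bounded. By Proposition~\ref{prop:asymp}, $K(x)$ is not trace class. Hence the numbers $\eps_N=\mu(N-1,K(x))$ are positive, and they tend to zero. The function $\eps\mapsto N\eps-\kappa M\log\eps$ attains its minimum $\kappa M\log\frac{eN}{\kappa M}$ at $\eps=\kappa M/N$. We use \eqref{eq:legendre} at $\eps=\kappa M/N$ for an upper bound, and its equality case $\eps=\eps_N$ for a lower bound. Proposition~\ref{prop:asymp} then gives
\[
 \Sigma_N(x)=\kappa M\log\frac{eN}{\kappa M}+\kappa\,\tau(x\log x)+c_dM+o(1).
\]
This is \eqref{eq:second}, with $\gamma_d=c_d+\kappa\log(e/\kappa)$.

Now let $0\leq x\in L_1$, and write $D_N(x)=\Sigma_N(x)-\kappa\tau(x)\log N$. The families in \eqref{eq:Sigma} are permuted by each $\alpha_s$, so $\Sigma_N(\alpha_s(x))=\Sigma_N(x)$. Since $\Sigma_N$ is a supremum of continuous linear functionals on $L_1$, averaging gives $\Sigma_N(F_nx)\leq\Sigma_N(x)$. The Fej\'er means $F_nx$ are bounded and positive, and have trace $M$. By the bounded case and the lower semicontinuity of entropy,
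\[
 \liminf_{N\to\infty}D_N(x)\geq\liminf_{n\to\infty}\kappa\Ent(F_nx)+\gamma_dM\geq\kappa\Ent(x)+\gamma_dM .
\]
This proves \eqref{eq:second} when $\Ent(x)=\infty$.

If $\Ent(x)<\infty$, let $x_n=x\one_{[0,n]}(x)$. The functional $D_N$ is subadditive on positive elements. Theorem~\ref{thm:main} with $r=0$ and \eqref{eq:entnorm} give
\[
 D_N(x)\leq D_N(x_n)+D_N(x-x_n)\leq D_N(x_n)+C_d\|x-x_n\|_{L\log L}.
\]
Let $N\to\infty$ and then $n\to\infty$. By the bounded case and \eqref{eq:trunc},
\[
 \limsup_{N\to\infty}D_N(x)\leq\kappa\Ent(x)+\gamma_dM .
\]
This completes the proof of \eqref{eq:second}. Finally, \eqref{eq:second} and Theorem~\ref{thm:main} show that
\[
 \kappa\Ent(x)+\gamma_dM\leq\sup_{N\geq1}D_N(x)\leq\kappa\Ent(x)+C_dM,
\]
which gives \eqref{eq:twosided} and the characterization of $L\log L$.
\end{proof}

\end{document}
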